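\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Expanding maps in arbitrary Banach spaces]
{Nirenberg's problem on expanding maps in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nirenberg asked whether a continuous map from a Hilbert space into itself
that does not decrease distances must be surjective if its range has an
interior point. Counterexamples are known in $\ell^1$ and in Hilbert space.
We settle the question for all Banach spaces: the answer is affirmative
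precisely when the space is finite dimensional. In every infinite dimensional
Banach space, and for every $\lambda>1$, there is a counterexample that equals
$\lambda$ times the identity outside any prescribed ball. This follows from a
perturbation theorem with an absolute constant, whose proof combines a
Euclidean form of the Josefson--Nissenzweig Theorem with bounded continuous
right inverses of linear surjections. As further applications, we determine
the possible interiors of the ranges, we show that every infinite dimensional
Banach space has a continuous expanding map into each of its closed
hyperplanes, and we remove the minimality hypothesis from a theorem of Braga
on coarse embeddings of separable spaces.
\end{abstract}

\subjclass[2020]{Primary: 47H09; Secondary: 46B20, 46B80, 54C65}

\maketitle

\section{Introduction}

Let $X$ be a Banach space, and let $T:X\to X$ be a continuous map that is
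\emph{expanding}, in the sense that
\[
\|Tx-Ty\|\geq\|x-y\|\quad(x,y\in X).
\]
If $T(X)$ contains a ball, must $T$ be surjective? For linear $T$ this is
obvious. It is also true if $X$ is finite dimensional, and then the ball is
not even needed: the range is closed because $X$ is complete, and it is open
by Brouwer's theorem on invariance of domain. In infinite dimensions the
range is still closed, but the unilateral shift shows that it need not be
open. The issue is whether a single interior point is enough to exclude such
behavior.

Nirenberg posed this problem for Hilbert spaces in 1974 \cite{Nirenberg}.
Affirmative answers under additional differentiability hypotheses were
obtained by Chang and Li \cite{ChangLi} and by Hern\'andez and Nashed
\cite{HernandezNashed}; see \cite{Xiang} for further partial results. In the
other direction, Szczepa\'nski \cite{Szczepanski} constructed a
non-surjective map of Hilbert space with a weaker expansion property. For the
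question as stated, the closest earlier results that we know of are the
following.

\begin{thm}\label{thm:known}
\textup{(}Morel and Steinlein \cite{MorelSteinlein}; Ives and Preiss
\cite{IvesPreiss}\textup{)}
There exist continuous expanding maps, of $\ell^1$ and of a Hilbert space
respectively, that are not surjective although their range has non-empty
interior.
\end{thm}

After rescaling, a counterexample in one space gives a counterexample in any
space that contains a complemented isomorphic copy of it. This says nothing
about spaces such as $\ell^\infty$, and nothing about the spaces of Gowers
and Maurey \cite{Gowers,GowersMaurey}, which are not isomorphic to any of
their proper subspaces. The latter are natural candidates for an affirmative
answer. They carry no analogue of the shift, and every differentiable
expanding map of such a space into itself is in fact surjective
(cf.\ Remark \ref{rem:sharp}). Nevertheless, no infinite dimensional space
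has Nirenberg's property.

\begin{thm}\label{thm:nirenberg}
For a real or complex Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is finite dimensional;
\item Every continuous expanding map $T:X\to X$ is open;
\item Every continuous expanding map $T:X\to X$ is surjective;
\item Every continuous expanding map $T:X\to X$ whose range has an interior
point is surjective.
\end{enumerate}
\end{thm}

We assume neither separability nor any approximation property. Moreover, (4)
cannot be rescued by asking for a larger interior, because the failure of
surjectivity can be confined to an arbitrarily small set.

\begin{thm}\label{thm:local}
Let $X$ be an infinite dimensional Banach space, let $U\subseteq X$ be
non-empty and open, and let $\lambda>1$. Then there exists a continuous
expanding map $T:X\to X$ that is not surjective, such that $Tx=\lambda x$ for
all $x\notin U$.
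\end{thm}

For bounded $U$ this is false in every Banach space when $\lambda=1$.

Both theorems come from a general position result that is not specifically
about self-maps. A map is expanding exactly when its argument can be
recovered from its value by a $1$-Lipschitz function. It turns out that any
continuous map $F$ into $X$ can be perturbed slightly, in such a way that the
new value determines both the old value and a prescribed separable amount of
extra information, with Lipschitz control. The following is the case of
Theorem \ref{thm:perturbation} where the bound on the perturbation is
constant.

\begin{thm}\label{thm:perturbation_intro}
\textup{(}Perturbation Theorem\textup{)}
There is an absolute constant $K$ with the following property. Let $X$ be an
infinite dimensional Banach space, $M$ a metric space, and $(P,\rho)$ a
separable metric space. Let $F:M\to X$ and $g:M\to P$ be continuous, and let
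$\eta>0$. Then there exists a continuous map $G:M\to X$ such that, for all
$a,b\in M$:
\begin{enumerate}
\item $\|G(a)-F(a)\|\leq\eta$;
\item $\|F(a)-F(b)\|\leq K\|G(a)-G(b)\|$;
\item $\min\{\eta,\rho(g(a),g(b))\}\leq K\|G(a)-G(b)\|$.
\end{enumerate}
\end{thm}

To see the connection, take $M=X\times[0,1]$ and let $F$ and $g$ be the two
projections. The maps $x\mapsto KG(x,t)$ are expanding by (2), and their
ranges are pairwise disjoint by (3), so none of them is surjective. In the
general version $\eta$ is a function that may vanish on a prescribed closed
set. There $G(\cdot,t)$ is the identity, and this produces the interior
points.

Let us describe the proof. One first finds contractions $Q_j$ from $X$ onto
Euclidean spaces of growing dimension that are uniformly open and yet tend to
zero pointwise. The extra information is represented by a Euclidean unit
vector $\xi(a)$, and we add to $F(a)$ a small multiple of a $Q_j$-preimage of
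$\xi(a)$, with $j$ so large that $Q_jF(a)$ is negligible. Applying $Q_j$ to
the sum then reveals $\xi(a)$. The preimage has to depend continuously on
$\xi(a)$, and its norm has to be bounded independently of $j$. Linear right
inverses cannot achieve this in general, since they would yield uniformly
complemented Euclidean subspaces of $X$. The nonlinear right inverses of
Theorem \ref{thm:right_inverse} do. They come with no Lipschitz estimate, so
we repeat the construction at geometrically decreasing scales and include all
earlier perturbations in the information recorded at each step. In the limit,
the total perturbation is a Lipschitz function of $G(a)$.

\medskip

Section \ref{sec:preliminaries} fixes the terminology and states the results
from the literature that we use. The Perturbation Theorem is proved in
Section \ref{sec:main}. In Section \ref{sec:applications} we derive Theorems
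\ref{thm:nirenberg} and \ref{thm:local}, describe the interiors of the ranges
of continuous expanding maps, and give the applications to subspaces and to
coarse embeddings.

\section{Preliminaries}\label{sec:preliminaries}

All vector spaces are real. This is no restriction, since the results in the
introduction for a complex space follow from those for the underlying real
space. The closed unit ball of a Banach space $X$ is denoted by $B_X$, and
its dual by $X^*$. We write $|\cdot|$ for the norm of $\ell^2$, identify
$\ell^2_n$ with the span of the first $n$ unit vectors in $\ell^2$, and let
$S_n$ be the unit sphere of $\ell^2_n$. Thus
$S_1\subseteq S_2\subseteq\cdots$.

\subsection{Metric spaces}

A map $T:(M,d)\to(M',d')$ is \emph{expanding} if $d'(Ta,Tb)\geq d(a,b)$ for
all $a,b\in M$.

\begin{lem}\label{lem:closed}
A continuous expanding map from a complete metric space into a metric space
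has closed range.
\end{lem}

\begin{proof}
If $Ta_n\to y$, then $(a_n)$ is a Cauchy sequence. Its limit $a$ satisfies
$Ta=y$ by continuity.
\end{proof}

Since metric spaces are paracompact, every open cover $\{V_i\}_{i\in I}$ of a
metric space $M$ has a \emph{subordinate partition of unity}. By this we mean
a family of continuous functions $\varphi_i:M\to[0,1]$ $(i\in I)$ with sum
$1$, such that $\{\varphi_i>0\}\subseteq V_i$ for all $i$, and such that the
sets $\{\varphi_i>0\}$ form a locally finite family.

\subsection{Subspaces of Banach spaces and their duals}

We say that a Banach space \emph{contains} $\ell^1$ if it has a subspace
isomorphic to $\ell^1$. The next three results are needed only for
Proposition \ref{prop:operators}.

\begin{thm}\label{thm:dvoretzky}
\textup{(}Dvoretzky \cite{Dvoretzky}\textup{)}
For every $n$ there exists $N$ such that every normed space $Z$ of dimension
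at least $N$ admits a linear map $u:\ell^2_n\to Z$ with
$\frac12|\xi|\leq\|u\xi\|\leq|\xi|$ for all $\xi\in\ell^2_n$.
\end{thm}

\begin{thm}\label{thm:ors}
\textup{(}Odell, Rosenthal and Schlumprecht \cite[Theorem 1]{ORS}\textup{)}
Let $Z$ be an infinite dimensional Banach space that does not contain
$\ell^1$. Then there are finite dimensional subspaces $Z_n\subseteq Z$ with
$\dim Z_n\to\infty$, such that every bounded sequence $(z_n)$ with
$z_n\in Z_n$ for all $n$ is weakly null.
\end{thm}

\begin{thm}\label{thm:ell_one}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X^*$ contains $\ell^1$ and $X$ does not, then $X^*$ contains a
weak$^*$ null sequence that is equivalent to the unit vector basis of
$\ell^1$.
\item If $X$ contains $\ell^1$, then there is a bounded linear surjection
from $X$ onto $\ell^2$.
\end{enumerate}
\end{thm}

The first part is due to Hagler and Johnson \cite{HaglerJohnson}; see also
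\cite[Chapter XII]{Diestel}. The second part is classical: a quotient map
$\ell^1\to\ell^2$ is $2$-summing by Grothendieck's theorem, and $2$-summing
operators extend to every larger Banach space \cite[Chapters 1, 2 and 4]{DJT}.

\subsection{Continuous right inverses}

The following result goes back to Bartle and Graves \cite{BartleGraves} and
Michael \cite[Section 7]{Michael}. As stated, it is the linear case of a
theorem of de Jeu and Messerschmidt on surjections from cones
\cite[Theorem 3.7]{deJeuMesserschmidt}. It will be essential that the bound
does not depend on the spaces.

\begin{thm}\label{thm:right_inverse}
Let $R:X\to Z$ be a bounded linear map between Banach spaces, and let
$0<c<c'$. Suppose that every unit vector of $Z$ has a preimage of norm at most
$c$. Then there exists a continuous positively homogeneous map
$\gamma:Z\to X$ such that $R\circ\gamma=\id_Z$ and
$\|\gamma(z)\|\leq c'\|z\|$ for all $z\in Z$.
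\end{thm}

\section{Main results}\label{sec:main}

The goal of this section is Theorem \ref{thm:perturbation}. Proposition
\ref{prop:operators} contains everything that we need to know about the
geometry of $X$, and Proposition \ref{prop:one_step} carries out the
perturbation at a single scale. The theorem then follows by iteration.

The Josefson--Nissenzweig Theorem \cite{Josefson,Nissenzweig} provides, on
every infinite dimensional Banach space, a sequence of norm one functionals
that tends to zero pointwise. We begin with a version in which the scalar
field is replaced by Euclidean spaces of growing dimension. The division into
cases follows the proof of that theorem in \cite{HaglerJohnson,Diestel}.

\begin{prop}\label{prop:operators}
Let $X$ be an infinite dimensional Banach space, and let $\tau>0$. Then there
exist linear maps $Q_j:X\to\ell^2$ and continuous maps $\sigma_j:S_j\to X$
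$(j\geq1)$, such that:
\begin{enumerate}
\item $\|Q_j\|\leq1$ for all $j$, and $Q_jx\to0$ for all $x\in X$;
\item $Q_j\sigma_j(\xi)=\xi$ and $\|\sigma_j(\xi)\|\leq3$, for all $j$ and all
$\xi\in S_j$;
\item $|Q_j\sigma_i(\xi)|\leq\tau$, for all $i<j$ and all $\xi\in S_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that there are finite dimensional subspaces $Z_n\subseteq X^*$
with $\dim Z_n\to\infty$, such that
\begin{equation}\label{eq:null}
p_n(x):=\max\{|z(x)|:z\in B_{Z_n}\}\to0\quad(x\in X).
\end{equation}
If $X^*$ does not contain $\ell^1$, take the subspaces that Theorem
\ref{thm:ors} gives for $Z=X^*$. For $x\in X$, choose $z_n\in B_{Z_n}$ with
$|z_n(x)|=p_n(x)$. The sequence $(z_n)$ is weakly null, so \eqref{eq:null}
holds.

Suppose that $X^*$ contains $\ell^1$. Then there are a bounded linear map
$W:X\to V$, where $V=\ell^2$ or $V=c_0$, and a constant $c>0$, such that
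$\|W^*v^*\|\geq c\|v^*\|$ for all $v^*\in V^*$. Indeed, if $X$ contains
$\ell^1$, we take the surjection in part (2) of Theorem \ref{thm:ell_one}.
Otherwise we take $Wx:=(x_i^*(x))_{i\geq1}$, with $(x_i^*)$ as in part (1).
Let $e_i^*$ be the coordinate functionals of $V$, and let $Z_n$ be the span of
$W^*e_{n+1}^*,\ldots,W^*e_{2n}^*$. Then $\dim Z_n=n$, and $cp_n(x)$ is at most
the norm of the element of $V$ obtained from $Wx$ by replacing its first $n$
coordinates with zero. Hence \eqref{eq:null} holds in this case too.

By Theorem \ref{thm:dvoretzky}, for every $n$ there are $m_n\geq n$ and a
linear map $u_n:\ell^2_n\to Z_{m_n}$ with
$\frac12|\xi|\leq\|u_n\xi\|\leq|\xi|$. Define $R_n:X\to\ell^2_n$ by
\[
\langle R_nx,\xi\rangle:=(u_n\xi)(x)\quad(x\in X,\ \xi\in\ell^2_n).
\]
Then $|R_nx|\leq p_{m_n}(x)\leq\|x\|$. Thus the $R_n$ are contractions that
tend to zero pointwise, and therefore uniformly on compact sets. Furthermore,
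\[
\sup_{x\in B_X}\langle R_nx,\xi\rangle=\|u_n\xi\|\geq\tfrac12|\xi|
\quad(\xi\in\ell^2_n).
\]
By the separation theorem, the closure of $R_n(B_X)$ contains
$\frac12B_{\ell^2_n}$. A convex subset of $\ell^2_n$ has the same interior as
its closure, so $R_n(B_X)$ contains every vector of norm less than $\frac12$.
Theorem \ref{thm:right_inverse}, with $c=\frac52$ and $c'=3$, now gives a
continuous right inverse $\gamma_n:\ell^2_n\to X$ of $R_n$ with
$\|\gamma_n(\xi)\|\leq3|\xi|$.

Finally, put $n_1:=1$ and choose $n_1<n_2<\cdots$ recursively, such that
$|R_{n_j}x|\leq\tau$ for all $x$ in the compact set
$\bigcup_{i<j}\gamma_{n_i}(S_i)$. This makes sense because $n_i\geq i$. The
maps $Q_j:=R_{n_j}$ and $\sigma_j:=\gamma_{n_j}|_{S_j}$ satisfy (1)--(3).
\end{proof}

The next result says that a perturbation of size $\varepsilon$ can push
apart, by a fixed fraction of $\varepsilon$, all pairs of points that are
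distinguished by a given countable open cover. The fraction does not depend
on how fine the cover is, nor on its multiplicity.

\begin{prop}\label{prop:one_step}
Let $X$ be an infinite dimensional Banach space, and let $\mathcal U$ be a
countable open cover of a metric space $M$. Let $F:M\to X$ and
$\varepsilon:M\to(0,\infty)$ be continuous. Then there exists a continuous map
$h:M\to X$ with separable range, such that:
\begin{enumerate}
\item $\|h(a)\|\leq\varepsilon(a)$, for all $a\in M$;
\item If $a,b\in M$ satisfy
$\frac12\leq\varepsilon(a)/\varepsilon(b)\leq2$, and no member of
$\mathcal U$ contains both $a$ and $b$, then
\[
\|(F+h)(a)-(F+h)(b)\|>\tfrac1{25}\min\{\varepsilon(a),\varepsilon(b)\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q_j$ and $\sigma_j$ be as in Proposition \ref{prop:operators}, with
$\tau:=10^{-3}$. Write $\mathcal U=\{U_i\}_{i\geq1}$, adding empty sets if
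necessary, let $\{\varphi_i\}_{i\geq1}$ be a subordinate partition of unity,
and put
\[
\xi(a):=\big(\varphi_i(a)^{1/2}\big)_{i\geq1}\in\ell^2\quad(a\in M).
\]
By local finiteness, $\xi$ is continuous and maps a neighborhood of each point
into one of the spheres $S_j$. If no member of $\mathcal U$ contains both $a$
and $b$, then $\xi(a)$ and $\xi(b)$ are orthogonal unit vectors.

We claim that there is a continuous function $\nu:M\to[1,\infty)$ such that
\begin{equation}\label{eq:position}
\xi(a)\in S_j\quad\text{and}\quad|Q_jF(a)|\leq\tau\varepsilon(a)
\qquad(a\in M,\ j\geq\lfloor\nu(a)\rfloor).
\end{equation}
For each $c\in M$ we can choose an integer $N_c\geq1$ and an open neighborhood
$V_c$ of $c$, such that $\xi(V_c)\subseteq S_{N_c}$ and, for all $j\geq N_c$
and $a\in V_c$,
\[
|Q_jF(c)|\leq\tfrac14\tau\varepsilon(c),\qquad
\|F(a)-F(c)\|\leq\tfrac14\tau\varepsilon(c),\qquad
\varepsilon(a)\geq\tfrac12\varepsilon(c).
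\]
Since $\|Q_j\|\leq1$, both assertions in \eqref{eq:position} hold for
$a\in V_c$ and $j\geq N_c$. Let $\{\psi_c\}_{c\in M}$ be a partition of unity
subordinate to $\{V_c\}_{c\in M}$, and put $\nu:=\sum_cN_c\psi_c$. For each
$a$ there is $c$ with $\psi_c(a)>0$ and $N_c\leq\nu(a)$. Then $a\in V_c$ and
$N_c\leq\lfloor\nu(a)\rfloor$, which proves the claim.

For $j\geq1$, let $w_j(a):=\max\{0,1-|\nu(a)-j|\}$. These continuous functions
have sum $1$, and $w_j(a)=0$ unless $j=\lfloor\nu(a)\rfloor$ or
$j=\lfloor\nu(a)\rfloor+1$. Define
\[
h(a):=\frac{\varepsilon(a)}3\sum_{j\geq1}w_j(a)\sigma_j(\xi(a))\quad(a\in M).
\]
Here and below, a term with coefficient zero is read as zero; the other terms
are defined by \eqref{eq:position}. The $j$-th term of the sum is continuous
on the open set $\{w_j>0\}$ and has norm at most $3w_j$, so it is continuous
on $M$. The sum is locally finite, so $h$ is continuous, and (1) holds. The
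range of $h$ lies in the linear span of the compact sets $\sigma_j(S_j)$,
which is separable.

Now let $a$ and $b$ be as in (2). By symmetry we may assume that
$\nu(a)\geq\nu(b)$. Put $m:=\lfloor\nu(a)\rfloor$ and, for $j\geq1$,
\begin{gather*}
s_j:=\tfrac13\varepsilon(a)w_j(a),\qquad
t_j:=\tfrac13\varepsilon(b)w_j(b),\qquad
r_j:=(s_j^2+t_j^2)^{1/2},\\
v_j:=s_j\sigma_j(\xi(a))-t_j\sigma_j(\xi(b)).
\end{gather*}
Then $s_m+s_{m+1}=\frac13\varepsilon(a)$, and $s_j=t_j=0$ for $j>m+1$. The
vector to be estimated is therefore
\[
y:=(F+h)(a)-(F+h)(b)=F(a)-F(b)+\sum_{i\leq m+1}v_i.
\]
Since $\xi(a)$ and $\xi(b)$ are orthogonal unit vectors, part (2) of
Proposition \ref{prop:operators} gives
\begin{equation}\label{eq:signal}
|Q_jv_j|=r_j\quad\text{and}\quad\|v_j\|\leq3(s_j+t_j)\leq5r_j.
\end{equation}
For $j\in\{m,m+1\}$, we can apply \eqref{eq:position} at both $a$ and $b$.
Together with part (3) of Proposition \ref{prop:operators} and the inequality
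$\varepsilon(b)\leq2\varepsilon(a)$, this yields
\begin{equation}\label{eq:noise}
\begin{split}
\Big|Q_j\Big(F(a)-F(b)+\sum_{i<j}v_i\Big)\Big|
&\leq\tau(\varepsilon(a)+\varepsilon(b))+\tau\sum_{i<j}(s_i+t_i)\\
&\leq\tfrac43\tau(\varepsilon(a)+\varepsilon(b))\leq4\tau\varepsilon(a).
\end{split}
\end{equation}
Let $\Delta:=\|y\|+4\tau\varepsilon(a)$. Applying first $Q_{m+1}$ and then
$Q_m$ to $y$, we obtain from \eqref{eq:signal} and \eqref{eq:noise} that
\[
r_{m+1}\leq\Delta\quad\text{and}\quad r_m\leq\Delta+\|v_{m+1}\|\leq6\Delta.
\]
Hence $\frac13\varepsilon(a)\leq r_m+r_{m+1}\leq7\Delta$, so that
\[
\|y\|\geq\big(\tfrac1{21}-4\tau\big)\varepsilon(a)>\tfrac1{25}\varepsilon(a).
\qedhere
\]
\end{proof}

Because $h$ has separable range, its values can in turn be distinguished to
any accuracy by a countable open cover of $M$. This allows us to iterate, even
when neither $M$ nor $X$ is separable. For the rest of the paper we put
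\[
K:=10^6.
\]

\begin{thm}\label{thm:perturbation}
\textup{(}Perturbation Theorem, General Version\textup{)}
Let $X$ be an infinite dimensional Banach space, $M$ a metric space, and
$(P,\rho)$ a separable metric space. Let $F:M\to X$ and $g:M\to P$ be
continuous, and let $\eta:X\to[0,\infty)$ be $1$-Lipschitz. Then there exists
a continuous map $G:M\to X$ such that, for all $a,b\in M$:
\begin{enumerate}
\item $\|G(a)-F(a)\|\leq\frac12\eta(F(a))$;
\item $\|F(a)-F(b)\|\leq K\|G(a)-G(b)\|$;
\item $\min\{\eta(F(a)),\rho(g(a),g(b))\}\leq K\|G(a)-G(b)\|$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta:=10^{-3}$, $e:=\eta\circ F$ and $M_0:=\{a\in M:e(a)>0\}$. If $M_0$
is empty, we take $G=F$. Otherwise we construct continuous maps
$h_k:M_0\to X$ $(k\geq1)$ with separable range by recursion, writing $H_0:=0$
and $H_k:=h_1+\cdots+h_k$.

Suppose that $H_{k-1}$ has been defined. Its range is separable. Consider the
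sets
\[
\{a\in M_0:\theta^ke(a)>2r,\ \rho(g(a),p)<r,\ \|H_{k-1}(a)-x\|<r\},
\]
where $r$ runs through the positive rationals, $p$ through a countable dense
subset of $P$, and $x$ through a countable dense subset of $H_{k-1}(M_0)$.
They form a countable open cover $\mathcal U_k$ of $M_0$. If $a$ and $b$ lie in
the same member of $\mathcal U_k$, then
\begin{equation}\label{eq:same_member}
\rho(g(a),g(b))\leq\theta^ke(a)\quad\text{and}\quad
\|H_{k-1}(a)-H_{k-1}(b)\|\leq\theta^ke(a).
\end{equation}
We let $h_k$ be the map obtained from Proposition \ref{prop:one_step}, applied
on $M_0$ to the cover $\mathcal U_k$, the map $F+H_{k-1}$ and the function
$\varepsilon=\theta^ke$.

Since $\|h_k\|\leq\theta^ke$, each $h_k$ remains continuous when it is extended
by zero to $M$, and the series $H:=\sum_{k\geq1}h_k$ converges locally
uniformly on $M$. Moreover,
\begin{equation}\label{eq:tail}
\|H(a)-H_k(a)\|\leq2\theta^{k+1}e(a)\quad(a\in M,\ k\geq0).
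\end{equation}
Thus $G:=F+H$ is continuous, and (1) follows from the case $k=0$.

Fix $a,b\in M$, and put $D:=\|G(a)-G(b)\|$ and $E:=\max\{e(a),e(b)\}$. To
obtain (2) and (3), it is enough to prove that
\begin{equation}\label{eq:goal}
\|F(a)-F(b)\|\leq KD\quad\text{and}\quad\min\{E,\rho(g(a),g(b))\}\leq KD.
\end{equation}
By \eqref{eq:tail},
\begin{equation}\label{eq:crude}
\|F(a)-F(b)\|\leq D+4\theta E.
\end{equation}
If $D\geq\theta E/100$, then $E\leq10^5D$, and \eqref{eq:crude} gives
$\|F(a)-F(b)\|\leq401D$. Hence \eqref{eq:goal} holds in this case.

Suppose now that $D<\theta E/100$. Then $E>0$. Since $\eta$ is $1$-Lipschitz,
\eqref{eq:crude} shows that $|e(a)-e(b)|\leq E/2$. Therefore $e(a)$ and $e(b)$
both lie in $[E/2,E]$, and in particular $a,b\in M_0$. Let $k\geq1$ be any
integer such that
\begin{equation}\label{eq:admissible}
D\leq\theta^kE/100.
\end{equation}
Then \eqref{eq:tail} gives
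\[
\|(F+H_k)(a)-(F+H_k)(b)\|\leq D+4\theta^{k+1}E\leq\frac{\theta^kE}{50}
\leq\frac1{25}\min\{\theta^ke(a),\theta^ke(b)\}.
\]
By the choice of $h_k$, some member of $\mathcal U_k$ contains both $a$ and
$b$. Using \eqref{eq:same_member}, and \eqref{eq:tail} with $k-1$ in place of
$k$, we find that
\begin{equation}\label{eq:fine}
\begin{split}
\rho(g(a),g(b))&\leq\theta^kE,\\
\|F(a)-F(b)\|&\leq D+\|H(a)-H(b)\|\leq D+5\theta^kE.
\end{split}
\end{equation}
If $D=0$, then \eqref{eq:admissible} holds for all $k$, and \eqref{eq:goal}
follows from \eqref{eq:fine} by letting $k\to\infty$. If $D>0$, there is a
largest $k\geq1$ satisfying \eqref{eq:admissible}. For this $k$ we have
$D>\theta^{k+1}E/100$, that is, $\theta^kE<10^5D$. Substituting this into
\eqref{eq:fine} gives \eqref{eq:goal}.
\end{proof}

\begin{rem}
Several devices in these proofs have precedents.
\begin{enumerate}
\item Perturbing a map in far-out coordinates, with the place chosen by a
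continuous function, and obtaining an embedding as a limit of such
perturbations, is standard in infinite dimensional topology; compare
Toru\'nczyk \cite{Torunczyk}. There the conclusion is topological, so one may
replace $X$ by a homeomorphic Hilbert space. That is not possible here,
because the separation has to be proportional to the size of the perturbation
in the given norm.
\item Summing maps that each separate points at one scale is familiar from
Assouad's embedding theorem \cite{Assouad}.
\item Bates \cite{Bates} used the Josefson--Nissenzweig Theorem as a
substitute for coordinates, in order to construct smooth Lipschitz surjections
from an arbitrary infinite dimensional Banach space.
\end{enumerate}
\end{rem}

For self-maps, the following consequence is the convenient form of Theorem
\ref{thm:perturbation}.

\begin{thm}\label{thm:family}
Let $X$ be an infinite dimensional Banach space, and let $U\subseteq X$ be
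open. Then there exists a continuous map $(x,t)\mapsto G_t(x)$ from
$X\times[0,1]$ into $X$, such that:
\begin{enumerate}
\item $G_t(U)\subseteq U$ and $G_t(x)=x$, for all $x\notin U$ and
$t\in[0,1]$;
\item $\|x-y\|\leq K\|G_t(x)-G_t(y)\|$, for all $x,y\in X$ and $t\in[0,1]$;
\item The sets $G_t(U)$ $(t\in[0,1])$ are pairwise disjoint and nowhere dense
in $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:perturbation} with $M=X\times[0,1]$, $P=[0,1]$,
$F(x,t)=x$, $g(x,t)=t$, and $\eta(x)=\min\{1,\dist(x,X\setminus U)\}$, where
$\eta=1$ if $U=X$. Put $G_t(x):=G(x,t)$. Then (1) and (2) follow from the
corresponding parts of that theorem. If $x,y\in U$ and $G_s(x)=G_t(y)$, then
its third part gives $\min\{\eta(x),|s-t|\}=0$, so that $s=t$. Hence the sets
$G_t(U)$ are pairwise disjoint.

Suppose that the closure of $G_t(U)$ contains a non-empty open set $W$. Then
$G_t(x)\in W$ for some $x\in U$. By Lemma \ref{lem:closed}, applied to $KG_t$,
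the set $G_t(X)$ is closed. Therefore
$W\cap U\subseteq G_t(X)\cap U=G_t(U)$. By continuity, $G_s(x)\in W\cap U$ for
all $s$ close to $t$, and this contradicts the disjointness.
\end{proof}

\section{Applications}\label{sec:applications}

We first return to Nirenberg's problem.

\begin{proof}[Proof of Theorem \ref{thm:nirenberg}]
Expanding maps are injective, so (1) implies (2) by invariance of domain.
Lemma \ref{lem:closed} and the connectedness of $X$ show that (2) implies (3),
and (3) trivially implies (4).

Suppose that $X$ is infinite dimensional, and apply Theorem \ref{thm:family}
to its open unit ball $U$. Then $T:=KG_0$ is continuous and expanding. Its
range contains $X\setminus KU$ and meets $KU$ in a nowhere dense set. Hence (4)
fails.
\end{proof}

To replace the factor $K$ by a factor close to $1$, we apply it only near the
origin.

\begin{proof}[Proof of Theorem \ref{thm:local}]
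It suffices to treat the open unit ball. Indeed, if $T$ is as required for
that ball and $U$ contains the open ball with center $x_0$ and radius $r$, then
$x\mapsto\lambda x_0+rT((x-x_0)/r)$ is as required for $U$.

Choose $0<\delta<1$ such that $(1+\delta)^2\leq\lambda(1-\delta)$. Define
\[
\mu(t):=\min\{1,\max\{K^{-1},1+\delta\log t\}\}\quad(t>0),
\qquad\mu(0):=K^{-1}.
\]
The function $\mu$ is continuous and non-decreasing. It equals $K^{-1}$ on
$[0,\exp(-1/\delta)]$ and $1$ on $[1,\infty)$. Hence $\Phi(y):=\mu(\|y\|)y$
defines a homeomorphism of $X$ onto itself. If $\|y\|\geq\|z\|>0$, then
\begin{align*}
\|\Phi(y)-\Phi(z)\|
&\leq\mu(\|y\|)\|y-z\|+\big(\mu(\|y\|)-\mu(\|z\|)\big)\|z\|\\
&\leq\|y-z\|+\delta\|z\|\log\frac{\|y\|}{\|z\|}\leq(1+\delta)\|y-z\|,
\end{align*}
so $\Phi$ is $(1+\delta)$-Lipschitz. With $R:=K^{-1}\exp(-1/\delta)$, we have
$\Phi^{-1}(x)=Kx$ for $\|x\|\leq R$, and $\Phi^{-1}(x)=x$ for $\|x\|\geq1$.

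Apply Theorem \ref{thm:family} to the open ball $B$ with center $0$ and radius
$\delta R$, and put $T:=\lambda\,\Phi^{-1}\circ G_0$. Then $T$ is continuous,
$Tx=\lambda x$ for $\|x\|\geq1$, and $T$ is not surjective because $G_0$ is
not.

It remains to check that $T$ is expanding. Let $\|x\|\leq\|y\|$. If
$\|y\|\leq R$, then $G_0(x)$ and $G_0(y)$ also have norm at most $R$, so that
\[
\|Tx-Ty\|=\lambda K\|G_0(x)-G_0(y)\|\geq\|x-y\|.
\]
If $\|y\|>R$, then $G_0(y)=y$, and we claim that
\[
\|G_0(x)-G_0(y)\|\geq\frac{1-\delta}{1+\delta}\|x-y\|.
\]
This is clear if $x\notin B$. If $x\in B$, then $x$ and $G_0(x)$ have norm at
most $\delta\|y\|$. Hence $\|G_0(x)-y\|\geq(1-\delta)\|y\|$ and
$\|x-y\|\leq(1+\delta)\|y\|$, and the claim follows. Since $\Phi$ is
$(1+\delta)$-Lipschitz, we conclude that
\[
\|Tx-Ty\|\geq\frac{\lambda(1-\delta)}{(1+\delta)^2}\|x-y\|\geq\|x-y\|.
\qedhere
\]
\end{proof}

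\begin{rem}\label{rem:sharp}
\leavevmode
\begin{enumerate}
\item In Nirenberg's formulation, $T(0)=0$ and $T$ maps a neighborhood of $0$
onto a neighborhood of $0$. This is the case in Theorem \ref{thm:local} as
soon as $0\notin\overline U$. For bounded $U$ the interior of the range is
unbounded. Thus the affirmative answer for Hilbert spaces announced in
\cite{Asfaw} is not compatible with Theorem \ref{thm:local}.

\item The condition $\lambda>1$ is sharp. Suppose that $T$ is expanding and
equals the identity outside a bounded set, and that $v:=Tx-x\neq0$ for some
$x$. For large $s>0$, the point $y:=Tx+sv$ is fixed by $T$. Then
$\|Tx-Ty\|=s\|v\|<(s+1)\|v\|=\|x-y\|$, which is impossible. So $T=\id_X$.

\item The counterexamples cannot in general be made differentiable. Let $X$ be
an infinite dimensional space that is not isomorphic to any of its proper
subspaces \cite{Gowers,GowersMaurey}. Let $T:X\to X$ be continuous and
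expanding, with a bounded linear G\^ateaux derivative $T'(x)$ at every point.
Each $T'(x)$ is expanding, hence surjective, and the following standard
argument shows that $T$ is surjective. Given $y\in X$, Ekeland's variational
principle \cite{Ekeland} provides $x$ such that
$\|Tx'-y\|\geq\|Tx-y\|-\frac12\|x'-x\|$ for all $x'\in X$. Choose $v$ with
$T'(x)v=y-Tx$, so that $\|v\|\leq\|Tx-y\|$. Taking $x'=x+tv$ and letting
$t\downarrow0$ gives $\|Tx-y\|\leq\frac12\|v\|$. Hence $Tx=y$.

\item Our construction gives no modulus of continuity, and we do not assert
that the maps are uniformly continuous.
\end{enumerate}
\end{rem}

The interior of the range of a continuous expanding self-map is the interior
of a closed set. In infinite dimensions there is no other restriction.

\begin{cor}\label{cor:interiors}
For a subset $V$ of an infinite dimensional Banach space $X$, the following
are equivalent:
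\begin{enumerate}
\item $V$ is the interior of $T(X)$, for some continuous expanding map
$T:X\to X$;
\item $V$ is the interior of a closed subset of $X$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:closed}, (1) implies (2). Conversely, let $V$ be the interior
of the closed set $A$. Apply Theorem \ref{thm:family} to $U:=X\setminus A$, and
put $Tx:=G_0(Kx)$. Then $T$ is continuous and expanding, and
$T(X)=A\cup G_0(U)$. If $W\subseteq T(X)$ is open, then $W\setminus A$ is an
open subset of the nowhere dense set $G_0(U)$, so it is empty. Hence $T(X)$ and
$A$ have the same interior.
\end{proof}

Gowers \cite{Gowers} showed that an infinite dimensional Banach space need not
admit a bounded linear expanding map into a closed hyperplane. Without
linearity such a map always exists, and the hyperplane can be replaced by
a much smaller subspace. Here we use Theorem \ref{thm:perturbation} with an
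unbounded function $\eta$.

\begin{thm}\label{thm:subspace}
Let $Y$ be an infinite dimensional closed subspace of a Banach space $X$, such
that $X/Y$ is separable. Then there exists a continuous expanding map
$T:X\to Y$.
\end{thm}

\begin{proof}
Let $q:X\to X/Y$ be the quotient map. By Theorem \ref{thm:right_inverse} it has
a continuous right inverse $\gamma$ with $\|\gamma(z)\|\leq2\|z\|$. Fix a unit
vector $y_0\in Y$, and define
\[
g(x):=\gamma(qx)-4\|x\|y_0,\qquad F(x):=x-g(x)\qquad(x\in X).
\]
Both maps are continuous, and $P:=g(X)$ is separable. Since $qF(x)=0$, the map
$F$ takes its values in $Y$. Furthermore,
$\|F(x)\|\geq4\|x\|-\|x\|-2\|x\|=\|x\|$.

Apply Theorem \ref{thm:perturbation} to $F:X\to Y$ and $g:X\to P$, with
$\eta(y):=\|y\|$, and let $G:X\to Y$ be the resulting map. Let $x,x'\in X$ with
$\|x\|\geq\|x'\|$, and put $D:=\|G(x)-G(x')\|$. By part (3) of that theorem,
either $\|F(x)\|\leq KD$ or $\|g(x)-g(x')\|\leq KD$. In the first case,
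$\|x-x'\|\leq2\|x\|\leq2KD$. In the second case, part (2) gives
\[
\|x-x'\|\leq\|F(x)-F(x')\|+\|g(x)-g(x')\|\leq2KD.
\]
Hence $T:=2KG$ is expanding.
\end{proof}

\begin{cor}\label{cor:universal}
Every separable metric space admits a continuous expanding map into every
infinite dimensional Banach space.
\end{cor}

\begin{proof}
The metric space embeds isometrically into a separable Banach space $Z$. If $Y$
is an infinite dimensional Banach space, apply Theorem \ref{thm:subspace} to
the subspace $Y$ of $Y\oplus_1Z$, and restrict the resulting map.
\end{proof}

Our last application concerns coarse embeddings. A map $f$ from a metric space
$(M,d)$ into a Banach space $X$ is a \emph{coarse embedding} if there are
non-decreasing functions $\alpha,\beta:[0,\infty)\to[0,\infty)$, with
$\alpha(t)\to\infty$ as $t\to\infty$, such that
\[
\alpha(d(a,b))\leq\|f(a)-f(b)\|\leq\beta(d(a,b))\quad(a,b\in M).
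\]
An infinite dimensional Banach space is \emph{minimal} if it embeds
isomorphically into each of its infinite dimensional closed subspaces. Braga
\cite{Braga} proved that, if a Banach space embeds coarsely into a minimal
space $X$, then it has a coarse embedding into $X$ that is also a homeomorphism
onto its image, with uniformly continuous inverse. In that situation both
spaces are necessarily separable. The next result therefore contains his, and
shows that no structural hypothesis on $X$ is needed.

\begin{cor}\label{cor:coarse}
Let $(M,d)$ be a separable metric space, $X$ an infinite dimensional Banach
space, and $f:M\to X$ a coarse embedding. Then there exists a continuous coarse
embedding $G:M\to X$, such that $G-f$ is bounded and
\[
\|G(a)-G(b)\|\geq\min\{1,d(a,b)\}\quad(a,b\in M).
\]
In particular, $G$ is a homeomorphism onto its image, and its inverse is
uniformly continuous.
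\end{cor}

\begin{proof}
Let $\{\psi_c\}_{c\in M}$ be a partition of unity subordinate to the open balls
with center $c$ and radius $1$, and put $F(a):=\sum_c\psi_c(a)f(c)$. Then $F$ is
continuous, and $\|F(a)-f(a)\|\leq\beta(1)$ for all $a\in M$. Apply Theorem
\ref{thm:perturbation} with $(P,\rho)=(M,Kd)$, $g=\id_M$, and the constant
function $\eta=K$. Part (3) is the stated inequality. By part (1), $G-f$ is
bounded, and a bounded perturbation of a coarse embedding is again a coarse
embedding.
\end{proof}

\end{document}
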